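# On the infrared finiteness of the untruncated Landau-gauge ghost dressing function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ghost propagator of four-dimensional lattice gauge fields in the first Gribov region, weighted by the Faddeev-Popov determinant and a convex massive action. At weak coupling we prove that the ghost dressing function is bounded above and below, uniformly in momentum and volume, and has a limit at zero momentum. No equation is truncated, and nothing is assumed about the ghost-gluon vertex or about power laws. The result holds even when the ensemble concentrates on the Gribov horizon.

## 1 Introduction

Does the ghost dressing function $F$ stay finite at zero momentum? Boucaud et al. [1] showed that the ghost Dyson-Schwinger equation (DSE) admits a finite solution (type II, or decoupling) besides the divergent one (type I, or scaling). They assumed a constant or regular vertex and infrared power laws. Their Slavnov-Taylor argument for type II also needs a regular vertex. Three kinds of evidence have accumulated since:

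- Truncated functional equations produce a family of decoupling solutions [2].
- The Curci-Ferrari and refined Gribov-Zwanziger models give a finite $F(0)$ in loop expansions [3].
- Large lattices show no ghost enhancement [4].

None of these controls the inverse Faddeev-Popov operator in infinite volume. Even at weak coupling, rare fluctuations then reach the Gribov horizon, where this inverse is singular. Gribov and Zwanziger argued that the horizon makes $F$ diverge [5], and the same conclusion was reached in the presence of a gluon mass [6]. That inference has been questioned on analytic and numerical grounds [7]. Geometric bounds on the ghost propagator are known [8], but they need spectral input to be uniform in the volume.

Here we settle the question for weakly coupled massive gluons with a lattice cutoff, keeping the Gribov restriction and the determinant exactly. **The full ghost dressing function is finite and non-zero at zero momentum.** We know of no earlier proof of this for such a measure.

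Section 2 defines the measure and states the theorem. Section 3 gives two probability estimates, and section 4 proves the theorem. Section 5 shows that the horizon is reached, and section 6 concludes. The appendix proves the first estimate of section 3.

## 2 The ghost propagator in the Gribov region

### 2.1 The measure

Let $\mathbb T=(\mathbb Z/L)^4$, with $L\ge8$ a power of two, and let $\hat k^2=4\sum_\mu\sin^2(k_\mu/2)$. The field $A_{xy}=-A_{yx}\in su(N_c)$ includes the coupling. It is divergence-free and has no constant mode. The Faddeev-Popov operator is given by

$$(\phi,M\phi)=\sum_{\langle xy\rangle}\Big\{c(A_{xy})\,|\phi_y-\phi_x|^2-A_{xy}\cdot[\phi_x,\phi_y]\Big\}.\tag{1}$$

Here $c$ is continuous, even, colour invariant and concave, with $0\le1-c(A)\le|A|^2$. The operator $M$ annihilates constants. Its positivity, inverse and determinant refer to their orthogonal complement. We write $M_0=\nabla^*\nabla$ and $V=M_0-M$.

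The probability measure is

$$d\mu\propto\theta(M>0)\,\det M\;e^{-S(A)}\,dA .\tag{2}$$

The weight $e^{-S}$ is continuous and invariant under lattice symmetries and global colour rotations. Our one dynamical assumption is that

$$S(A)-\tfrac12(A,D_0^{-1}A)\quad\text{is convex on }\{M>0\}\tag{3}$$

for some function $D_0(k)>0$. The value $S=+\infty$ is allowed. Fix $r\in(1,2)$ and put

$$\sigma=\Big(L^{-4}\sum_{k\ne0}\big(D_0(k)/\hat k^2\big)^r\Big)^{1/r}.$$

For $r=1$ this would be Gribov's no-pole integral, up to a constant. If $k^2D_0\sim(k^2)^{\alpha_G}$, then $\sigma$ stays finite as $L\to\infty$ for any $\alpha_G>0$, provided $r$ is near 1. This is the range of exponents considered in [1].

Define $F_L$ by $\langle M^{-1}\rangle(k)=F_L(k)/\hat k^2$. Let $F^{[n]}(k)=\hat k^2\langle(M_0^{-1}V)^nM_0^{-1}\rangle(k)$ be the terms of Gribov's expansion, evaluated with the exact gluon correlators. Let $D(k)$ be the exact gluon propagator.

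**Theorem.** There are constants $\sigma_0>0$ and $C$, depending only on $N_c$ and $r$, such that the following holds if $\sigma\le\sigma_0$.

1. For all $L$ and all $k\ne0$,
$$\boxed{\,1\le F_L(k)\le1+C\sigma\,},\qquad D(k)\le D_0(k).$$
2. For every $m\ge1$, $\;0\le F_L(k)-\sum_{n<2m}F^{[n]}(k)\le C_m\sigma^m$, uniformly in $L$ and $k$.
3. Every sequence $L\to\infty$ has a subsequence and a number $F(0)$ such that, along the subsequence, $F_L(k_L)\to F(0)$ for every choice of non-zero momenta $k_L\to0$.

Below, $\lesssim$ hides constants that depend only on $N_c$ and $r$.

### 2.2 Actions that satisfy the assumption

Test $M>0$ on unit vectors $u,v$ placed at the two ends of a link. This gives $A\cdot[u,v]\le18$, so $|A_{xy}|\lesssim1$ throughout the Gribov region.

**(a) The Curci-Ferrari action.** Take $c=1$ and
$$S=\frac1{2g^2}\Big(\sum_P|\mathcal F_P|^2+m_g^2\sum|A|^2\Big).$$
Here $\mathcal F_P$ is the lattice curl $dA$ plus the commutator of the link averages in the two directions of the plaquette $P$. If $|A|\le a$, the Hessian in a direction $X$ is at least
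$$g^{-2}\big[\tfrac12\|dX\|^2+(m_g^2-C(a+a^2))\|X\|^2\big].$$
So (3) holds with $D_0=2g^2/(\hat k^2+m_g^2)$ once $m_g$ exceeds a constant. Then $\sigma\lesssim g^2/m_g^2$.

**(b) An arbitrary mass $m_g>0$.** Multiply the weight in (a) by the log-concave factor $\prod(1-|A|^2/a^2)_+$, with $a=\min(1,m_g^2)/C$. The same $D_0$ works, and $\sigma\le\sigma_0$ for small $g$.

**(c) Compact $SU(2)$.** Write the links as $U=c+iA\cdot\tau/2$, with $c=\sqrt{1-|A|^2/4}$. Then (1) is the standard lattice Faddeev-Popov matrix. Take the Haar measure, the Wilson action, the mass term $4m_g^2g^{-2}\sum(1-c)$ and the factor of (b). The Wilson Hessian differs from $g^{-2}\|dX\|^2$ by at most $Cag^{-2}\|X\|^2$, and the Haar density contributes at most $C\|X\|^2$. The same $D_0$ therefore works for small $g$.

### 2.3 Divergence form

Write $A=d^*\omega$, where $\omega=d\,M_0^{-1}A$ lives on plaquettes. Let $w(x)$ be the largest $|\omega_P|$ among the plaquettes with corner $x$. Around a plaquette with corners $1,2,3,4$,
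$$\sum_{xy\in\partial P}[\phi_x,\phi_y]=[\phi_3-\phi_1,\phi_4-\phi_2].$$
Moreover $1-c\lesssim|A|\lesssim w$. Hence

$$V=\nabla^*W\nabla,\qquad\|W\xi\|_{\ell^s}\lesssim\|w\xi\|_{\ell^s}\quad(s\ge1),\tag{4}$$

where $W$ has range one and depends locally on $\omega$.

Put $q=2r/(r-1)$. Since $|\hat\omega|=|\hat A|/|\hat k|$, the Hausdorff-Young and Hölder inequalities give

$$\|\omega\|_{\ell^q}^2\lesssim\sigma\,(A,D_0^{-1}A).\tag{5}$$

The operator $M$ is concave in $A$. So the Gribov region is convex [5], $\det M$ is log-concave, and $\mu$ has a log-concave density relative to the Gaussian of covariance $D_0$.

For such a measure, Brascamp and Lieb [9] proved two bounds. Centred absolute moments of order at least one of linear functionals are at most the Gaussian ones, and $\mathrm{Var}\,\Phi\le\langle(\nabla\Phi,D_0\nabla\Phi)\rangle$. Colour invariance gives $\langle A\rangle=0$. Therefore $D\le D_0$, and

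$$\mu\big(w(x)>t\big)\le C\,e^{-t^2/(C\sigma)}.\tag{6}$$

We also use the discrete Calderón-Zygmund inequality. The operator $T=\nabla M_0^{-1}\nabla^*$ is bounded on $\ell^s$ for $1<s<\infty$, uniformly in the size of the torus, and also on $\mathbb Z^4$. By odd reflection the same holds in a cube with Dirichlet conditions.

The field $w$ is small at most sites, but not at all of them. This is why (4) cannot simply be summed as a geometric series.

## 3 Two consequences of the determinant

The first estimate says that small gaps are quadratically improbable. The exponent 2 comes from the vanishing of $\det M$ on the horizon.

**Lemma 1.** Let $\lambda(A)=\inf\{(u,Mu):u\in\mathcal U,\ \|u\|=1\}$, where $\mathcal U$ is a subspace and $\|\cdot\|$ is a non-zero seminorm on it that vanishes on constants. If $\mu(\lambda>a)\ge\frac12$ with $a>0$, then $\mu(\lambda<\epsilon a)\le K\epsilon^2$ for all $\epsilon>0$. The constant $K$ is absolute.

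The proof is in the appendix.

The second estimate replaces independence between distant regions, which $\mu$ does not have. Fix $\kappa\in(0,1)$. For a cube $b$, let $3b$ and $5b$ be the concentric cubes with three and five times its side. Call $A$ and $A'$ *$\eta$-close on $b$* if

- $|w-w'|\le\kappa\eta$ on $b$, and
- $e^{-\eta}M\le M'\le e^\eta M$ on functions supported in $3b$.

**Lemma 2.** Tile $\mathbb T$ by dyadic cubes of side at most $L/8$, and let $\eta,\sigma\le1$. Suppose that every $A\in E$ and $A'\in E'$ fail to be $\eta$-close on at least $n$ of these cubes. Then
$$\mu(E)\,\mu(E')\le\exp(-c_\kappa\eta^2n^{2/q}),$$
with $c_\kappa>0$ depending only on $\kappa$, $N_c$ and $r$.

*Proof.* We follow Maurey's method [10]. Let $\rho$ be the density of $\mu$, and let $\vartheta_i$ be the eigenvalues of $M^{-1}M'$. By (3) and the concavity of $M$,

$$\frac{\rho\big(\frac{A+A'}2\big)}{\sqrt{\rho(A)\rho(A')}}\ge e^{\frac18(A-A',\,D_0^{-1}(A-A'))}\prod_i\cosh\big(\tfrac12\ln\vartheta_i\big).\tag{7}$$

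Suppose the condition on $w$ fails on at least $n/2$ cubes. Then $\|\omega-\omega'\|_{\ell^q}^q\gtrsim n(\kappa\eta)^q$. By (5), the exponent in (7) is $\gtrsim\kappa^2\eta^2n^{2/q}$.

Otherwise, one of the two operator inequalities fails on at least $n/4$ cubes. Among these, at least $n'=n/4^5$ have the same position modulo 4 in the tiling. No link joins their triples, so the violating test functions are mutually orthogonal for both $M$ and $M'$. By the min-max principle, at least $n'$ eigenvalues satisfy $|\ln\vartheta_i|\ge\eta$. The product in (7) is then at least $\cosh(\eta/2)^{n'}$.

In both cases (7) is at least $e^{\gamma}$, with $\gamma=\frac12c_\kappa\eta^2n^{2/q}$. The Prékopa-Leindler inequality states that $h_3(\frac{x+y}2)\ge\sqrt{h_1(x)h_2(y)}$ implies $(\int h_3)^2\ge\int h_1\int h_2$. Apply it to $h_1=\rho1_E$, $h_2=\rho1_{E'}$ and $h_3=e^{-\gamma}\rho$. ∎

## 4 The infrared analysis

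We use an induction on scales in the spirit of Fröhlich and Spencer, together with Meyers' perturbative $\ell^p$ argument [11]. Throughout, $p=6/5$, whose conjugate exponent is 6. Averaged norms are written $\|\xi\|_{s;B}=(|B|^{-1}\sum_B|\xi|^s)^{1/s}$.

### 4.1 Good and bad cubes

Fix a large integer $j_0$. Set $\ell_{j_0}=1$ and $\ell_{j+1}=2^j\ell_j$. A cube of *level* $j$ is a dyadic cube of side $\ell_j$. We use only levels with $8\ell_j\le L$.

A cube $B$ of level $j+1$ has $N_j=16^j$ children of level $j$. Put $n_j=\lceil N_j^{1/100}\rceil$ and

$$\lambda(B)=\min_{b\text{ child of }B}\ \inf_{\operatorname{supp}u\subset3B}\frac{(u,Mu)}{|b|\,\|\nabla u\|_{p;b}^2}.$$

This has the form required in Lemma 1.

Define a score recursively. For a site, $s(x)=w(x)/\kappa$. For a cube of level $j+1$,

$$s(B)=\max\Big\{\ln\frac{N_j^{-3/5}}{\lambda(B)},\ \ \max_B\frac w\kappa-N_j^{1/120},\ \ n_j\text{-th largest score of a child}\Big\}.\tag{8}$$

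A cube is *good* if its score is at most 1, and *bad* otherwise. By induction, fields that are $\eta$-close on $B$ have scores $s(B)$ differing by at most $\eta$.

### 4.2 The interaction is small on good cubes

**Lemma 3.** Let $B$ be good. Let $U$ be the whole lattice, or the triple of a cube of higher level. Suppose that $\phi$ vanishes outside $U$ and that $M\phi=\nabla^*h$ in $U$. Then

$$\|w\nabla\phi\|_{p;B}^p\le\varepsilon\big(\|\nabla\phi\|_{p;5B}^p+\|h\|_{6;5B}^p\big),\qquad\varepsilon=C\Big(\kappa^p+\sum_{j\ge j_0}N_j^{-1/50}\Big).\tag{9}$$

*Proof. Step 1: a local energy bound.* Let $Q\subset B$ be a cube of level $j+1$ and side $\ell$. Put $a_Q=\|\nabla\phi\|_{p;5Q}+\|h\|_{6;5Q}$.

If $3Q\subset U$, let $\psi$ be $\phi$ minus its mean on $5Q$. Otherwise let $\psi=\phi$, which then vanishes on a subcube of $5Q$ of side $\ell$. In both cases $M\psi=M\phi$, and Poincaré's inequality gives $\|\psi\|_{p;5Q}\lesssim\ell a_Q$.

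We choose a cutoff adapted to $\psi$, an idea due to Bella and Schäffner [12]. On a three-dimensional coordinate slice $\Sigma$ of $5Q$, Sobolev's inequality reads
$$\|\psi\|_{2;\Sigma}\lesssim\ell\|\nabla\phi\|_{p;\Sigma}+\|\psi\|_{p;\Sigma}.$$
By Markov's inequality, all but $\ell/8$ slices in each direction obey $\|\psi\|_{2;\Sigma}\lesssim\ell a_Q$.

Take $\chi=\prod_\mu\chi_\mu(x_\mu)$, equal to 1 on $Q$ and its neighbouring sites, and equal to 0 outside $3Q$. Let each $\chi_\mu$ change in steps $O(1/\ell)$, and only between two consecutive slices that obey this bound. Then
$$\sum_{\langle xy\rangle}(\chi_x-\chi_y)^2\big(|\psi_x|^2+|\psi_y|^2\big)\lesssim|Q|\,a_Q^2 .$$

Since $M$ is symmetric and $\chi^2\psi$ is supported in $U$,

$$(\chi\psi,M\chi\psi)=\big(\nabla(\chi^2\psi),h\big)-\sum_{\langle xy\rangle}(\chi_x-\chi_y)^2\,\psi_x\cdot M_{xy}\psi_y\ \lesssim\ |Q|\,a_Q^2.\tag{10}$$

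We used Hölder's inequality on the first term and the boundedness of $A$ on the second.

*Step 2: the bad children of a good cube.* Suppose $Q$ is good. Then $\lambda(Q)^{-1}\le eN_j^{3/5}$. On each child $b$ we have $\nabla(\chi\psi)=\nabla\phi$, so (10) gives $\|\nabla\phi\|_{p;b}^2\lesssim N_j^{8/5}a_Q^2$. Thus
$$\sum_b|\nabla\phi|^p\lesssim N_j^{-1/25}\,|Q|\,a_Q^p .$$
There are fewer than $n_j$ bad children, and $w^p\lesssim N_j^{1/100}$ on $Q$. Therefore

$$\sum_{x\in\text{bad children of }Q}|w\nabla\phi|^p\lesssim N_j^{-1/50}\,|Q|\,a_Q^p.\tag{11}$$

*Step 3: summation.* A good site has $w\le\kappa$. A bad site of $B$ lies in a largest bad subcube of $B$, whose parent is good. Sum (11) over the good parents. At each level the cubes $5Q$ lie in $5B$ and have bounded overlap. By Jensen's inequality,
$$\sum_Q|Q|\,a_Q^p\lesssim|B|\big(\|\nabla\phi\|^p_{p;5B}+\|h\|^p_{6;5B}\big).$$
Summing over the levels gives (9). ∎

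We now fix $\kappa$ small and take $j_0$ large, so that $\varepsilon$ is small compared with the Calderón-Zygmund constants.

Suppose all cubes $B$ of some level $j$ that meet the support of $\nabla\phi$ are good. In $U$ we have $M_0\phi=\nabla^*(h+W\nabla\phi)$. The Calderón-Zygmund inequality, (4) and (9) allow the $W$ term to be absorbed on the left. This leaves

$$\|\nabla\phi\|_{\ell^p}^p\lesssim\sum_{B\text{ of level }j}|B|\,\|h\|_{6;5B}^p .\tag{12}$$

The constant in (12) depends neither on $j$ nor on $j_0$.

### 4.3 Bad cubes are rare

**Lemma 4.** If $j_0$ is large enough and $\sigma$ is then small enough, every cube $b$ of level $j$ satisfies
$$\mu\big(s(b)>1-1/j\big)\le N_j^{-11/10}.$$

*Proof.* For sites this follows from (6) when $\sigma$ is small. Assume it at level $j$, and let $B$ have level $j+1$. Take $j_0$ so large that $8^4N_j^{-1/10}\le\frac12$. Let $E$ be the event that all cubes of level $j$ in $5B$ have score at most $1-1/j$. Then $\mu(E)\ge\frac12$. We treat the three entries of (8) in turn.

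*First entry.* Let $h$ be supported in a child $b$, with $\|h\|_{6;b}\le1$. Let $\phi$ solve the Dirichlet problem $M\phi=\nabla^*h$ in $3B$. On $E$, (12) gives $\|\nabla\phi\|_{\ell^p}^p\lesssim|b|$. Hence
$$\sup_{\operatorname{supp}u\subset3B}\frac{(h,\nabla u)^2}{(u,Mu)}=(h,\nabla\phi)\lesssim|b| .$$
By duality, $\lambda(B)\gtrsim1$ on $E$. Lemma 1 then shows that the first entry is positive with probability $\lesssim N_j^{-6/5}$.

*Second entry.* Since $\ell_{j+1}\le2^{j^2}$, (6) shows that this entry is positive with probability at most $C\,16^{j^2}\exp(-\kappa^2N_j^{1/60}/C)$.

*Third entry.* Let $E'$ be the event that this entry exceeds $1-1/(j+1)$. A field in $E$ and a field in $E'$ fail to be $\eta$-close on $n_j$ children, with $\eta=1/(j(j+1))$. Lemma 2 gives $\mu(E')\le2\exp(-c_\kappa\eta^2n_j^{2/q})$.

For large $j_0$, the three bounds add up to less than $N_{j+1}^{-11/10}$ for every $j\ge j_0$. ∎

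The exponents are tight in one respect. Step 2 of Lemma 3 tolerates gaps $N^{-a}$ only for $a<2/3$, while Lemma 4 needs a failure probability below $1/N$. The quadratic bound of Lemma 1 reconciles these demands. A linear bound would not.

### 4.4 Uniform bounds on the dressing function

Define
$$\Lambda=\inf_u\frac{(u,Mu)}{L^4\|\nabla u\|_{p;\mathbb T}^2}.$$
At the highest level $j$ there are fewer than $8^4N_j$ cubes. By Lemma 4 they are all good with probability at least $\frac12$. On that event, (12) with $U=\mathbb T$ and duality give $\Lambda\gtrsim1$. Lemma 1 now yields $\mu(\Lambda<t)\lesssim t^2$, so

$$\langle\Lambda^{-3/2}\rangle\lesssim1\quad\text{uniformly in }L.\tag{13}$$

Use the exact identity
$$M^{-1}=\sum_{n<2m}(M_0^{-1}V)^nM_0^{-1}+(M_0^{-1}V)^mM^{-1}(VM_0^{-1})^m .$$
Take its matrix element in $M_0f$, where $f=\mathbf t\cos(k\cdot x)$ and $\mathbf t$ is a unit colour vector. The last term becomes
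$$R=(\nabla^*h,M^{-1}\nabla^*h),\qquad h=(WT)^{m-1}W\nabla f .$$
By the definition of $\Lambda$, and then by the Hölder and Calderón-Zygmund inequalities,

$$0\le R\le L^4\Lambda^{-1}\|h\|_{6;\mathbb T}^2\le C_m\,L^4\hat k^2\,\Lambda^{-1}\|w\|_{6m;\mathbb T}^{2m}.$$

Now $(f,M_0f)\ge L^4\hat k^2/2$. From (6) and (13),
$$\frac{\langle R\rangle}{(f,M_0f)}\le C_m\langle\Lambda^{-3/2}\rangle^{2/3}\langle w^{6m}\rangle^{1/3}\le C'_m\sigma^m .$$
This proves part 2 of the theorem. Part 1 is the case $m=1$, because $F^{[0]}=1$ and $0\le F^{[1]}=\langle1-c\rangle\lesssim\sigma$.

### 4.5 The limit of zero momentum

We use the stationary-corrector method of homogenization theory [13]. By (6), we may pass to a subsequence along which the law of $\omega$ converges to a stationary law on $\mathbb Z^4$.

*Ergodicity.* Average a bounded local Lipschitz function of $\omega$ over a cube of side $\ell$. The average has Lipschitz constant $O(\ell^{-4/q})$ in $\|\omega\|_{\ell^q}$. By (5) and [9], its variance is $O(\ell^{-8/q})$. The limit law is therefore ergodic. The scores are lower semicontinuous in $\omega$, so cubes of level $j$ are still bad with probability at most $N_j^{-11/10}$.

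*Uniqueness.* Let $\Xi$ be a stationary curl-free function of $\omega$, with $\langle|\Xi|^p\rangle<\infty$, $\langle\Xi\rangle=0$ and $\nabla^*(1-W)\Xi=0$. We claim that $\Xi=0$.

Lemma 3 with $h=0$ gives, for every $t$ and $j$,
$$\langle\min(|w\Xi|^p,t)\rangle\le\varepsilon\langle|\Xi|^p\rangle+tN_j^{-11/10}.$$
Letting $j\to\infty$ and then $t\to\infty$ gives $\langle|w\Xi|^p\rangle\le\varepsilon\langle|\Xi|^p\rangle$.

The operators $T_\delta=\nabla(\delta+M_0)^{-1}\nabla^*$ have summable kernels and are bounded on $\ell^p$ uniformly in $\delta>0$. Averaging over large cubes transfers this bound to stationary fields. By the mean ergodic theorem,
$$T_\delta W\Xi=T_\delta\Xi=\Xi-\delta(\delta+M_0)^{-1}\Xi\to\Xi\qquad(\delta\to0).$$
Thus $\langle|\Xi|^p\rangle\lesssim\varepsilon\langle|\Xi|^p\rangle$, which forces $\Xi=0$.

*Convergence.* Let $k_L\to0$. Pass to a further subsequence on which $k_L/|k_L|\to e$ and $F_L(k_L)\to F_*$. Put
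$$f_L=-i\,\mathbf t\,e^{ik_Lx}/|\hat k_L|,\qquad\Psi_L=e^{-ik_Lx}\,\nabla M^{-1}M_0f_L .$$
The field $\Psi_L$ is stationary, and $\langle|\Psi_L|^p\rangle\lesssim\langle\Lambda^{-p}\rangle\lesssim1$.

Take a joint limit in law of $(\omega,\Psi_L)$, keep the real part, and condition on $\omega$. The $p$-th moment bound and (6) give uniform integrability. We obtain a stationary curl-free field $\Psi$ with
$$\nabla^*(1-W)\Psi=0,\qquad\langle\Psi\rangle=F_*\,e\otimes\mathbf t,\qquad\langle(e\otimes\mathbf t)\cdot(1-W)\Psi\rangle=1 .$$
The last relation comes from testing the finite-volume equation against $f_L$.

By uniqueness, $\Psi_e=\Psi/F_*$ depends only on $e$, and does so linearly. Hence
$$1/F_*=\langle(e\otimes\mathbf t)\cdot(1-W)\Psi_e\rangle$$
is a quadratic form in $e$, determined by the limit law. It has hypercubic symmetry, because $F_L$ does. It is therefore constant on unit vectors, so $F_*$ does not depend on the momenta chosen. This proves part 3. ∎

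## 5 The Gribov horizon and lattice data

The theorem does not hold merely because the ensemble avoids the horizon. Let $\gamma(A)=\inf_u(u,Mu)/(u,M_0u)$. In example (a), $\gamma$ is the fraction of the ray from the origin to the horizon that lies beyond $A$.

**Proposition.** In example (a), for every $\eta\in(0,1)$,
$$\mu(\gamma\ge\eta)\le C(\eta,g,m_g)\,L^{-4}.$$

*Proof.* Let $X_P$ be a unit circulation of fixed colour around the plaquette $P$. Along a line $A+tX_P$, the operator $M$ changes by $t$ times an operator of bounded rank. The quadratic form of that operator is bounded by $C\sum_{\partial P}|\nabla u|^2$.

Let $E_P$ be the set of fields with $\eta/4\le\gamma\le\eta/2$ whose line meets $\{\gamma\ge\eta\}$. On such a line the Gribov region has bounded length. Since $\gamma$ is Lipschitz and falls to zero, $E_P$ has length $\gtrsim\eta$.

Compare two points of the line with $\gamma\ge\eta/4$. Their determinants have a bounded ratio, because only boundedly many eigenvalues of $M^{-1}M'$ differ from 1, each by a factor at most $C/\eta$. Their local actions differ by a bounded amount. Hence $\mu(\gamma\ge\eta)\le C(\eta,g,m_g)\,\mu(E_P)$ for every $P$.

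Now take $A\in E_P$, and a minimizer $u$ for $\gamma(A)$ with $\|\nabla u\|_{\ell^2}=1$. A bounded move along $X_P$ raises $(u,Mu)$ by at least $\eta/2$, so $\sum_{\partial P}|\nabla u|^2\gtrsim\eta$. This can happen for at most $C/\eta$ plaquettes. Thus $\sum_P\mu(E_P)\lesssim1/\eta$, and summing over the $6L^4$ plaquettes proves the claim. ∎

So the measure concentrates on the horizon while $F$ remains bounded. Cucchieri and Mendes observed this combination in simulations [8], and traced it to the poor overlap of the lowest modes with plane waves.

## 6 Discussion and conclusions

For the measure (2) at small $\sigma$ we have proved the following.

- **The untruncated ghost propagator is of type II.** Its infrared exponent is $\alpha_F=0$, and $F(0)$ is finite and non-zero. In the examples, $F^2\,\hat k^2D\lesssim g^2\hat k^2/m_g^2$ tends to zero, so the scaling relation fails.
- Gribov's expansion is asymptotic uniformly in momentum and volume. Its one-loop term is the first iterate of the constant-vertex DSE of [1], with the exact gluon propagator. That term is now accompanied by a controlled remainder.
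- Concentration on the horizon does not imply an enhanced ghost.

The scope of the result has definite limits. The lattice cutoff is fixed, the constant gluon modes are omitted, and the threshold $\sigma_0$ is not computed. The mass is placed in the action, so nothing is proved about its dynamical generation in pure Yang-Mills theory. We obtain no lower bound on $D(0)$, and we do not derive the subleading $k^2\ln k^2$ term of [1]. Independence of $F(0)$ from the subsequence of volumes is also left open.

## Appendix: Proof of Lemma 1

We use the localization lemma of Lovász and Simonovits [14]. If two lower semicontinuous integrable functions on $\mathbb R^n$ have positive integrals, then they also have positive integrals along some segment, with weight $l^{n-1}$ for a positive affine function $l$.

Take $a=1$, $\epsilon\le\frac12$ and $K=8e^{14}$; larger $\epsilon$ is trivial. Suppose $\mu(\lambda<\epsilon)>K\epsilon^2$. The density $\rho$ is continuous, and $\lambda$ is concave and continuous where $\rho>0$. Apply localization to
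$$\rho\,(1_{\lambda>1}-\tfrac13)\qquad\text{and}\qquad\rho\,(1_{\lambda<\epsilon}-K\epsilon^2).$$
We obtain a probability measure $\nu$ on an interval, with $\nu(\lambda>1)>\frac13$ and $\nu(\lambda<\epsilon)>K\epsilon^2$. Its density is $\det M$ times a log-concave function.

By concavity, $\{\lambda<\epsilon\}$ consists of at most two end pieces. One of them has mass greater than $K\epsilon^2/2$. Choose an affine coordinate $y$ in which this piece is $\{y<0\}$ and the nearest endpoint of $\{\lambda>1\}$ is $y=1$. Then $\lambda(0)=\epsilon$, $\lambda(1)=1$ and $\nu(y\ge1)>\frac13$.

It follows that $M(0)v=\vartheta M(1)v$ for some $v\neq0$ and some $\vartheta\le\epsilon$. Put $f=M(0)v$ and
$$z(y)=\frac1{(f,M(y)^{-1}f)}=\min_{(f,u)=1}(u,M(y)u).$$
The function $z$ is concave, and $z(0)=\vartheta z(1)$. Normalize $f$ so that $z(1)=1$. Concavity gives

- $z\ge y$ on $[0,1]$,
- $z\le y$ for $y\ge1$,
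- $z\le\epsilon+(1-\epsilon)y$ for $y<0$.

In particular, the piece $\{y<0\}$ lies in $[-2\epsilon,0]$, and $z\le\epsilon$ there.

Since $\det M=|f|^2z\det(M|_{f^\perp})$, the density of $\nu$ equals $z\varphi$ with $\varphi$ log-concave. The bounds on $z$ give
$$\int_0^1y\,\varphi\,dy\le1,\qquad\int_1^\infty y\,\varphi\,dy\ge\tfrac13 .$$

Let $y_0\in[-1,0]$. If $\varphi(y_0)\le\varphi(1)$, then $\varphi\ge\varphi(y_0)$ on $[0,1]$, so $\varphi(y_0)\le2$.

Otherwise write $\varphi(y_0)=\varphi(1)e^{\beta(1-y_0)}$ with $\beta>0$. Then $\varphi\ge\varphi(1)$ on $[0,1]$, so $\varphi(1)\le2$. Also $\varphi(y)\le\varphi(1)e^{-\beta(y-1)}$ for $y\ge1$. Thus $\frac13\le2(\beta^{-1}+\beta^{-2})$, which gives $\beta\le7$.

In either case $\varphi(y_0)\le2e^{14}$. Therefore $\nu(y<0)\le4e^{14}\epsilon^2=K\epsilon^2/2$, a contradiction. ∎
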